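# A short proof of the universal wall crossing formula for manifolds with $b_+=1$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note gives a short proof, signs included, of the wall crossing formula of Okonek and Teleman [OT1] for the full Seiberg–Witten invariant.

Let $X$ be a closed connected oriented 4-manifold with $b_+=1$. Let $\mathfrak c$ be a class of $Spin^c(4)$-structures with Chern class $c$ and index $w_c=\frac14(c^2-2e(X)-3\sigma(X))$. Fix an orientation $o_1$ of $H^1(X,\mathbb R)$ and a component $\mathbf H_0$ of $\{x\in H^2(X,\mathbb R)\mid x^2=1\}$. These data determine one invariant for each side of the wall. The two invariants $SW(+)$ and $SW(-)$ are linear forms on $\Lambda^*(H_1(X,\mathbb Z)/\mathrm{Tors})$.

Choose a positively oriented basis $(l^i)$ of $H^1(X,\mathbb Z)$ with dual basis $(l_i)$. Write $\langle\,\cdot\,,l_{o_1}\rangle$ for the coefficient of $l_1\wedge\dots\wedge l_{b_1}$. Put $\Omega=\sum l_i\otimes l^i$ and
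$$u_c=\tfrac14(\Omega^2\cup c)/[X]=-\tfrac12\sum_{i<j}\langle c\cup l^i\cup l^j,[X]\rangle\; l_i\wedge l_j . \tag{1}$$
As in [OT1], this is the first Chern class of the index bundle of the Dirac operators; its sign is discussed after Lemma 5. The formula states that
$$[SW(+)-SW(-)](\lambda)=\langle\lambda\wedge\exp(-u_c),l_{o_1}\rangle \tag{2}$$
for every $\lambda$ of degree $r$ with $0\le r\le\min(b_1,w_c)$.

The first cases are due to Witten [W] and Kronheimer–Mrowka [KM], and the case $r=0$ to Li–Liu [LL] and Ohta–Ono [OO]. The proofs known to us take one of two routes.

- One can follow the moduli space across the wall and study it near the reducible solutions. This is done with Kuranishi models in [LL], and with a real blow-up and a series of transversality lemmas in [OT1]. Cao and Zhou [CZ] use equivariant localization, assuming that the Dirac operators on the wall are surjective.
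- One can pass to a finite dimensional approximation of the monopole map [BF], as in [OT2] and in the work of Baraglia and Konno [BK]. The final computation is then short. Before it, one has to construct the approximation, prove that it has the same invariants, and express these in equivariant cohomotopy or cohomology.

Our proof rests on a rescaling. After the connection has been eliminated, the two moduli spaces are given by
$$D\psi+C(\psi)=0,\qquad h(\psi)=\pm1,$$
where $D$ is linear, $C$ is cubic and $h$ is a real quadratic form. Together they therefore form the solution set of one homogeneous equation
$$D\psi+\frac{C(\psi)}{|h(\psi)|}=0$$
in a bundle of projective spaces. The usual a priori bound lets us round off the denominator without changing the solutions. The left side is then a compact perturbation of $D$, so its zeros are counted by the same Segre classes as the zeros of $D$.

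The argument needs no local model at the reducible solutions, no approximation of the monopole map and no equivariant cohomology. The only moduli spaces that have to be regular are the two which define the left side of (2). Apart from standard elliptic theory and topology, we use the facts (F1) and (F2) below, which underlie the definition of the invariants, and the index theorem for families.

## 2. The twisted equations over the Jacobian torus

Fix a metric $g$ and a $Spin^c(4)$-structure in the class $\mathfrak c$. Denote its spinor bundles by $\Sigma^\pm$, and Clifford multiplication by 1-forms and by self-dual 2-forms by $\gamma$ and $\Gamma$. For a positive spinor $\psi$, define the real self-dual form $q(\psi)$ by $\Gamma(2\pi i\,q(\psi))=2(\psi\bar\psi)_0$. The Seiberg–Witten equations twisted by a closed 2-form $\beta$ are
$$D_A\psi=0,\qquad \Big(\beta-\frac{i}{2\pi}F_A\Big)^+=q(\psi), \tag{$SW_\beta$}$$
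where $A$ is a unitary connection in $\det\Sigma^+$. Let $\mathcal W_\beta$ be the space of solutions modulo the gauge group $\mathcal C^\infty(X,S^1)$.

Let $\omega_g$ be the self-dual harmonic form whose class lies in $\mathbf H_0$. Since $A^2_+=\mathbb R\omega_g\oplus d^+A^1$, every self-dual form occurs as some $\beta^+$. Solutions with $\psi=0$ exist exactly when $\beta^+$ lies on the *wall*, the affine hyperplane consisting of the forms $\frac i{2\pi}F_A^+$. Its two sides are labelled by the sign of $([\beta]-c)\cdot[\omega_g]$. Call $\beta$ *regular* if $\beta^+$ is off the wall and the linearized equations are surjective at every solution.

We use the following foundational facts ([KM], [M], [N]).

**(F1)** The self-dual parts of regular forms are residual in $A^2_+$. For regular $\beta$, the space $\mathcal W_\beta$ is a closed manifold of dimension $w_c$, oriented by $(o_1,\mathbf H_0)$. Its homology class in the space of irreducible configurations modulo gauge depends on $(g,\beta)$ only through the side of the wall.

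**(F2)** For any closed $\beta$ and any smooth solution of $(SW_\beta)$, the number $\sup|\psi|$ is bounded in terms of $g$ and an upper bound for $\sup|\beta^+|$.

The second fact is the Weitzenböck formula, evaluated at a maximum of $|\psi|$.

Reflection in the wall is a homeomorphism of $A^2_+$, so by (F1) some regular form has a regular mirror image. Hence there are a smooth connection $A_0$ and a positive multiple $\omega$ of $\omega_g$ such that both forms
$$\beta_\pm=\frac i{2\pi}F_{A_0}\pm\omega$$
are regular. Put $\mathcal W_\pm=\mathcal W_{\beta_\pm}$.

Every connection is gauge equivalent to one of the form $A_0+4\pi i(\tau+a)$, where $\tau$ is a harmonic 1-form and $a\in\operatorname{im}d^*$. The remaining gauge transformations are the harmonic maps $X\to S^1$. They form the group $S^1\times H^1(X,\mathbb Z)$, the second factor consisting of the maps with value 1 at a base point $x_0$.

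Divide the spaces of pairs $(\tau,\text{spinor})$ by this second factor. We obtain Hilbert bundles
$$\mathcal E,\ \mathcal F\longrightarrow T=H^1(X,\mathbb R)/H^1(X,\mathbb Z)$$
with fibres $L^2_3(\Sigma^+)$ and $L^2_2(\Sigma^-)$. The norms over $\tau$ are defined with the connection $A_0+4\pi i\tau$. The operators $D_\tau=D_{A_0+4\pi i\tau}$ form a smooth family $D:\mathcal E\to\mathcal F$ of complex Fredholm operators of index $\delta=\frac18(c^2-\sigma(X))$. Since $b_+=1$, we have
$$w_c=b_1+2\delta-2 .$$

By Hodge theory, $2d^+$ maps $\operatorname{im}d^*$ isomorphically onto $\omega^\perp\subset A^2_+$. Let $G$ be its inverse, extended by $G\omega=0$. It is bounded from $L^p_j$ to $L^p_{j+1}$ for $1<p<\infty$. Define $h:\mathcal E\to\mathbb R$ and $C,f:\mathcal E\to\mathcal F$ by
$$h(\psi)\,\omega=\text{the harmonic part of }q(\psi),\qquad C(\psi)=2\pi i\,\gamma(Gq(\psi))\psi,\qquad f=D+C .$$
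For $\zeta\in\mathbb C$ we have
$$h(\zeta\psi)=|\zeta|^2h(\psi),\qquad C(\zeta\psi)=|\zeta|^2\zeta\,C(\psi). \tag{3}$$
The space $L^2_3$ is an algebra and embeds compactly in $L^2_2$. Thus $h$ and $C$ are smooth, and $C$ maps bounded subsets of $\mathcal E$ to relatively compact subsets of $\mathcal F$.

From now on $\psi$ denotes a point of the total space $\mathcal E$. Derivatives in $\psi$ include the variation of its base point $\tau$.

**Lemma 1.** *We have $\mathcal W_\pm=\{\psi\in\mathcal E\mid f(\psi)=0,\ h(\psi)=\pm1\}/S^1$. At every such $\psi$, the map $(df,dh):T_\psi\mathcal E\to\mathcal F_\tau\oplus\mathbb R$ is surjective.*

**Proof.** For $\beta=\frac i{2\pi}F_{A_0}+x\omega$ with $x\in\mathbb R$, the equations read
$$D_\tau\psi+2\pi i\,\gamma(a)\psi=0,\qquad q(\psi)-2d^+a=x\omega . \tag{4}$$
The second says that $a=Gq(\psi)$ and $h(\psi)=x$. The first then becomes $f(\psi)=0$.

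In the linearization of (4), the block $-2d^+:\operatorname{im}d^*\to\omega^\perp$ is invertible. Eliminating it leaves $(df,dh)$ and changes neither kernel nor cokernel. The last assertion therefore follows from the regularity of $\beta_\pm$. ∎

**Lemma 2.** *There is a constant $R>0$ such that $\|\psi\|^2\le R$ whenever $f(\psi)=0$ and $|h(\psi)|\le1$.*

**Proof.** Take $\tau$ in a compact fundamental domain. Elliptic regularity for $D_\tau\psi=-C(\psi)$ shows that $\psi$ is smooth. It gives a solution of (4) with $|x|\le1$, so (F2) bounds it uniformly in $L^\infty$. Then $C(\psi)$ is bounded in $L^5$, and hence $\psi$ is bounded in $L^5_1$.

For $j\ge1$ the space $L^5_j$ is an algebra. A bound for $\psi$ in $L^5_j$ thus gives a bound for $C(\psi)$ in $L^5_j$, and so for $\psi$ in $L^5_{j+1}$. Two such steps give a bound in $L^5_3\subset L^2_3$. ∎

## 3. Orientations and invariants

We recall the usual orientation rule in the present notation. Let $\psi\in\mathcal E_\tau$ and $n\ge0$. Call a bounded real linear operator
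$$Q:T_\psi\mathcal E\oplus\mathbb C^n\to\mathcal F_\tau$$
*admissible* if its restriction to $\mathcal E_\tau$ differs from $D_\tau$ by a compact operator.

The admissible operators form an affine space of Fredholm operators. For any splitting $T_\psi\mathcal E=H^1(X,\mathbb R)\oplus\mathcal E_\tau$, this space contains the model operators
$$(\dot\tau,\dot\psi,\dot z)\longmapsto D_\tau\dot\psi+J\dot z,\qquad J\text{ complex linear}.$$
The kernel of a model is the sum of $H^1(X,\mathbb R)$ and a complex space, and its cokernel is complex. Thus $o_1$ orients its determinant line. The models form a connected family, so this orients the determinant line bundle over the whole affine space. We need two properties.

**(O1)** The kernels of surjective admissible operators are oriented, continuously in families.

**(O2)** If $Q'=Q|_{T_\psi\mathcal E}$ is already surjective, then the exact sequence $0\to\ker Q'\to\ker Q\to\mathbb C^n\to0$ respects orientations.

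The second holds because the natural isomorphism $\det Q\cong\det Q'\otimes\det_{\mathbb R}\mathbb C^n$ is continuous in $Q$ and preserves orientations for the models.

The orientation of $\mathcal W_\pm$ in (F1) is obtained by contracting the lower order terms in the linearization of (4). One then uses $o_1$, the form $\omega$ and the complex structure of the Dirac index. The block eliminated in Lemma 1 is unchanged during this contraction, and eliminating it gives a path from $(df,dh)$ to $(D_\tau,0)$ whose first component is admissible. So the orientation of $\mathcal W_\pm$ is induced by those of $\ker df$ and of the target $\mathbb R$ of $h$. Explicitly:

**(O3)** A basis $\xi$ of $T_{[\psi]}\mathcal W_\pm$, lifted to $\ker df\cap\ker dh$, is positive if $(v,i\psi,\xi)$ is a positive basis of $\ker df$ for a vector $v$ with $dh(v)>0$.

In dimension zero this rule assigns a sign to each point. The order $(v,i\psi)$ fixes the overall sign convention. With it, the unit sphere of a Hermitian space modulo $S^1$ receives the complex orientation, and the jump for $b_1=0$ will be $+1$, as in [OT1].

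Identify $H^*(T,\mathbb Z)$ with $\Lambda^*(H_1(X,\mathbb Z)/\mathrm{Tors})$, so that integration over $T$ becomes $\langle\,\cdot\,,l_{o_1}\rangle$. Let $\mathbb P(\mathcal E)$ be the bundle of complex lines in $\mathcal E$, and put $u=c_1(\mathcal O(1))$. By (3), the quotient $\{h=\pm1\}/S^1$ projects diffeomorphically onto the open set $\{\pm h>0\}\subset\mathbb P(\mathcal E)$.

In this way $\mathcal W_+$ and $\mathcal W_-$ become disjoint submanifolds of $\mathbb P(\mathcal E)$. On them, $u$ is the usual class defined by the base point $x_0$. We omit pull-backs from the notation.

**Definition 3.** For $\lambda\in H^r(T,\mathbb Z)$ with $w_c-r=2k$, $k\in\mathbb Z_{\ge0}$, put
$$SW(\pm)(\lambda)=\int_{\mathcal W_\pm}\lambda\,u^k .$$
In all other degrees $SW(\pm)$ is zero.

These are the forms $SW_{X,(o_1,\mathbf H_0)}(\mathfrak c)(\pm)$ of [OT1].

## 4. The wall crossing formula

The first subsection counts the zeros of homogeneous compact perturbations of $D$, using known tools. Lemma 5 is due to Li and Liu [LL]. The linear case of Proposition 6 is the Segre class computation of [LL] and [OT1]. The perturbation is handled with a localized Euler class, as in Brussee [B], who follows Pidstrigatch and Tyurin. We include both proofs.

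The second subsection exhibits $\mathcal W_+\sqcup(-\mathcal W_-)$ as the zero locus of one such perturbation. This is the step we have not found in the literature.

### 4.1 Homogeneous perturbations and abelian forms

In this subsection $A_0$ may be any smooth connection.

**Definition 4.** A *homogeneous perturbation* of $D$ is a map $s=D+\kappa:\mathcal E\setminus0\to\mathcal F$, where $\kappa$ is smooth and fibre preserving and satisfies:

1. $\kappa(\zeta\psi)=\zeta\kappa(\psi)$ for all $\zeta\in\mathbb C^*$;
2. $\kappa$ maps the unit sphere bundle $S(\mathcal E)$ to a relatively compact subset of $\mathcal F$.

Its *zero locus* is $Z(s)=s^{-1}(0)/\mathbb C^*\subset\mathbb P(\mathcal E)$. We call $s$ *regular* if $ds$ is surjective at every zero.

The derivative of a compact map is a compact operator, so $ds$ is admissible. For regular $s$, the zero locus is therefore a manifold of dimension $b_1+2\delta-2=w_c$. We orient it by calling a basis $\xi$ positive when $(\psi,i\psi,\xi)$ is a positive basis of $\ker ds$.

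For example, $Z(D)$ is the moduli space of pairs $(A,\phi)$ with $D_A\phi=0$, $F_A^+=F_{A_0}^+$ and $\|\phi\|_{L^2}=1$. The *abelian $Spin^c(4)$-form* $\sigma_{X,o_1}(\mathfrak c)$ of [OT1] is defined as in Definition 3, with $Z(D)$ in place of $\mathcal W_\pm$, for a connection $A_0$ which makes $D$ regular. We need this form only to state the theorem in full.

Write $c_\bullet$ for the total Chern class.

**Lemma 5** ([LL]). *We have $c_\bullet(\operatorname{ind}D)=\exp(u_c)$.*

**Proof.** The family $D$ is obtained by twisting $D_{A_0}$ with the Poincaré line bundle on $T\times X$, trivial along $T\times\{x_0\}$. The Chern class of this bundle is $\Omega$, up to a sign which does not affect the next formula. The index theorem for families [AS] gives
$$ch(\operatorname{ind}D)=\big(e^{\Omega}e^{c/2}\hat A(X)\big)/[X]=\delta+u_c+\tfrac1{24}\,\Omega^4/[X].$$

Suppose that $\langle a_1a_2a_3a_4,[X]\rangle>0$ for some $a_i\in H^1(X,\mathbb R)$. Then the classes $a_1a_2+a_3a_4$ and $a_1a_3+a_4a_2$ are orthogonal and have positive squares, which contradicts $b_+=1$. Hence all such products vanish, $\Omega^4=0$, and $ch_j=0$ for $j\ge2$.

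Since $H^*(T,\mathbb Z)$ is torsion free, the lemma follows from the identity $c_\bullet=\exp\sum_{j\ge1}(-1)^{j-1}(j-1)!\,ch_j$. ∎

**Remark.** The minus sign in (1) comes from interchanging two odd classes in $\Omega^2$. In [OT1] the class $u_c=c_1(\operatorname{ind}D)$ is also described by $u_c(a\wedge b)=\frac12\langle a\cup b\cup c,[X]\rangle$. This agrees with (1) if one evaluates with the Koszul rule $(l_i\wedge l_j)(l^i\wedge l^j)=-1$. With the determinant pairing a minus sign must be inserted, and likewise in the coordinate expression for $u_c$ in the arXiv version of [OT1]. Section 5 checks the sign on an example.

**Proposition 6.** *Let $s=D+\kappa$ be a regular homogeneous perturbation. Then $Z(s)$ is compact. For $\lambda\in H^r(T,\mathbb Z)$ and $k\ge0$ with $r+2k=w_c$, we have*
$$\int_{Z(s)}\lambda\,u^k=\int_T\lambda\; c_\bullet(\operatorname{ind}D)^{-1}.$$

**Proof.** Put $s_t=D+t\kappa$ and
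$$K=\{(t,\psi)\in[0,1]\times S(\mathcal E)\mid s_t(\psi)=0\}.$$
Any sequence $(t_j,\psi_j)$ in $K$ has a subsequence along which $t_j$ and $\kappa(\psi_j)$ converge and the base points tend to some $\tau$. In a local trivialization, $D_\tau\psi_j$ then converges. A Fredholm operator is proper on closed bounded sets, so a further subsequence of $(\psi_j)$ converges. Thus $K$ is compact, and so is $Z(s)$.

The operators $D_\tau$ and $ds_t$ have finite dimensional cokernels, and surjectivity is an open condition. By compactness, finitely many smooth sections of $\mathcal F$ therefore define a complex bundle map $J:T\times\mathbb C^n\to\mathcal F$ such that $D+J$ is surjective over all of $T$ and $ds_t+J$ is surjective at all points of $K$. We may assume $n+\delta>0$. Then
$$V=\ker(D+J)\subset\mathcal E\oplus\mathbb C^n$$
is a vector bundle of rank $n+\delta$, and $\operatorname{ind}D=[V]-[\mathbb C^n]$.

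Consider those solutions $(t,\psi,z)\in[0,1]\times(\mathcal E\setminus0)\times\mathbb C^n$ of
$$s_t(\psi)+Jz=0$$
at which the derivative in $(\psi,z)$ is surjective. Let $N$ be their quotient by $\mathbb C^*$. By the implicit function theorem, $N$ is a manifold of dimension $w_c+2n+1$, possibly non-compact, and $t:N\to[0,1]$ is a submersion. The fibres $N_t$ are oriented by (O1) and the complex orientation of $\mathbb C^*$. This orients $N$, with $\partial N=N_1\sqcup(-N_0)$.

The coordinate $z$ is a section of $\mathcal O(1)^{\oplus n}$ over $N$. By the choice of $J$, its zero set is the whole compact space $K/S^1$. It therefore pulls the Thom class back to a compactly supported class $\eta\in H^{2n}_c(N)$, and Stokes' theorem gives
$$\int_{N_1}\lambda\,u^k\eta=\int_{N_0}\lambda\,u^k\eta . \tag{5}$$

Since $s$ is regular, $z|_{N_1}$ vanishes transversally along $Z(s)$. By (O2) it induces the given orientation of $Z(s)$. So the left side of (5) is $\int_{Z(s)}\lambda u^k$.

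The manifold $N_0$ is the open subset $\{\psi\ne0\}$ of $\mathbb P(V)$, oriented by $o_1$ and the complex structure of the fibres. The section $z$ extends to $\mathbb P(V)$ without further zeros. Hence $\eta|_{N_0}$, extended by zero, is the Euler class $u^n$ of $\mathcal O(1)^{\oplus n}$. So the right side of (5) is $\int_{\mathbb P(V)}\lambda u^{k+n}$.

Finally, integration over the fibres of $\mathbb P(V)$ sends $u^{n+\delta-1}$ to 1 and lower powers to 0. By the relation $\sum_i c_i(V)u^{n+\delta-i}=0$, it sends $u^{n+\delta-1+j}$ to the part of degree $2j$ of $c_\bullet(V)^{-1}$. For $u^{k+n}$ this degree is $2(k-\delta+1)=b_1-r$, which proves the formula. ∎

### 4.2 The two moduli spaces as one zero locus

**Theorem 7** ([OT1]). *Let $X$ be a closed connected oriented 4-manifold with $b_+=1$. For all $\mathfrak c$, $o_1$ and $\mathbf H_0$,*
$$SW(+)-SW(-)=\sigma_{X,o_1}(\mathfrak c).$$
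*On an element $\lambda$ of degree $r$, both sides take the value $\langle\lambda\wedge\exp(-u_c),l_{o_1}\rangle$ if $0\le r\le\min(b_1,w_c)$, and the value $0$ otherwise.*

We return to the connection $A_0$ chosen in Section 2. Take $R$ from Lemma 2 and fix $0<\varepsilon<1/R$. Choose a smooth function $\mu:\mathbb R\to(0,\infty)$ with
$$\mu(x)=|x|\quad\text{for }|x|\ge\varepsilon,\qquad |x|\le\mu(x)\le\varepsilon\quad\text{for }|x|\le\varepsilon .$$
On $\mathcal E\setminus0$ define
$$m(\psi)=\|\psi\|^2\,\mu\!\left(\frac{h(\psi)}{\|\psi\|^2}\right),\qquad s(\psi)=D\psi+\frac{C(\psi)}{m(\psi)} .$$
Then $m\ge|h|$ and $m(\zeta\psi)=|\zeta|^2m(\psi)$. On $S(\mathcal E)$ we have $m\ge\min\mu>0$. By (3) and the compactness of $C$, the map $s$ is a homogeneous perturbation of $D$.

**Lemma 8.** *We have $Z(s)=\mathcal W_+\sqcup\mathcal W_-$, and $m=|h|$ near every zero of $s$.*

**Proof.** Represent a point of $Z(s)$ by a spinor $\psi$ with $m(\psi)=1$. Then $f(\psi)=0$ and $|h(\psi)|\le1$, so Lemma 2 gives
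$$\mu\big(h(\psi)/\|\psi\|^2\big)=\|\psi\|^{-2}\ge1/R>\varepsilon .$$
This forces $|h(\psi)|>\varepsilon\|\psi\|^2$. Hence $m=|h|$ near $\psi$, and in particular $h(\psi)=\pm1$.

Conversely, let $f(\psi)=0$ and $h(\psi)=\pm1$. Lemma 2 gives $|h(\psi)|>\varepsilon\|\psi\|^2$, so $m(\psi)=1$ and $s(\psi)=f(\psi)=0$. ∎

**Lemma 9.** *The perturbation $s$ is regular, and $Z(s)=\mathcal W_+\sqcup(-\mathcal W_-)$ as oriented manifolds.*

**Proof.** Let $f(\psi)=0$ and $h(\psi)=\pm1$, so that $m=\pm h$ near $\psi$. Since $s-f=(m^{-1}-1)C$ and $m(\psi)=1$, the admissible operators
$$Q_t=df-t\,C(\psi)\,dm,\qquad 0\le t\le1,$$
join $Q_0=df$ to $Q_1=ds$. They all agree with $df$ on the hyperplane $\ker dh$, where $df$ is surjective by Lemma 1. Thus every $Q_t$ is surjective, and $s$ is regular.

Choose $y\in\ker dh$ with $df(y)=C(\psi)$. On the radial vector $\psi$ we have $dm(\psi)=2$ and $df(\psi)=D\psi+3C(\psi)=2C(\psi)$. Therefore
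$$\ker Q_t=\mathbb Rv_t\oplus(\ker df\cap\ker dh),\qquad v_t=\psi-2(1-t)y .$$

Let $\xi$ be a positive basis for $Z(s)$ at $[\psi]$, lifted to $\ker df\cap\ker dh$. Since $v_1=\psi$, this means that $(v_1,i\psi,\xi)$ is positive in $\ker Q_1$. By (O1), the basis $(v_0,i\psi,\xi)$ is then positive in $\ker df$. Now $dh(v_0)=dh(\psi)=\pm2$. By (O3), the basis $\xi$ is positive at points of $\mathcal W_+$ and negative at points of $\mathcal W_-$. ∎

**Proof of Theorem 7.** Let $r+2k=w_c$ with $k\in\mathbb Z_{\ge0}$. Lemma 9, Proposition 6 and Lemma 5 give in turn
$$[SW(+)-SW(-)](\lambda)=\int_{Z(s)}\lambda\,u^k=\int_T\lambda\;c_\bullet(\operatorname{ind}D)^{-1}=\langle\lambda\wedge\exp(-u_c),l_{o_1}\rangle .$$
Proposition 6 with $\kappa=0$, applied to the connection used to define the abelian form, gives the same value for $\sigma_{X,o_1}(\mathfrak c)(\lambda)$.

If $r>w_c$ or $w_c-r$ is odd, the forms $SW(\pm)$ and $\sigma_{X,o_1}(\mathfrak c)$ vanish on $\lambda$ by definition. In the odd case $b_1-r$ is odd as well, so the right side of (2) also vanishes. If $r>b_1$, then $\lambda=0$. ∎

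## 5. A Kähler example

The following check of the sign in (1) is not part of the proof. Let $X=B\times\mathbb P^1$ with $B$ an elliptic curve. Twist the canonical $Spin^c(4)$-structure by the line bundle of a fibre $\{p\}\times\mathbb P^1$. Then $w_c=b_1=2$, and $\langle c\cup l^1\cup l^2,[X]\rangle=2$ for a positive basis $l^1,l^2$ of $H^1(B,\mathbb Z)$. So (1) gives $\exp(-u_c)=1+l_1\wedge l_2$.

Monopoles on a Kähler surface correspond to effective divisors ([W]; [OT1], Section 5). Here the moduli space on the negative side is empty, and on the positive side it is the curve $B$ parametrizing the fibres.

On this curve $l_1\wedge l_2$ has degree 1, since $B\to\mathrm{Pic}^1(B)$ is an isomorphism. The class $u$ also has degree 1, since evaluation at $x_0$ is a holomorphic section of $\mathcal O(1)$ with one simple zero, the fibre through $x_0$. The jump thus takes the same value on $1$ and on $l_1\wedge l_2$, whichever way the moduli space is oriented. This agrees with (2) and excludes the opposite sign in (1).

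## References

[AS] Atiyah, M. F.; Singer, I. M.: *The index of elliptic operators IV*, Ann. of Math. 93, 1971, pp. 119–138.

[B] Brussee, R.: *The canonical class and the $C^\infty$-properties of Kähler surfaces*, arXiv:alg-geom/9503004.

[BF] Bauer, S.; Furuta, M.: *A stable cohomotopy refinement of Seiberg–Witten invariants: I*, Invent. Math. 155, 2004, pp. 1–19.

[BK] Baraglia, D.; Konno, H.: *On the Bauer–Furuta and Seiberg–Witten invariants of families of 4-manifolds*, arXiv:1903.01649.

[CZ] Cao, H.-D.; Zhou, J.: *Equivariant cohomology and wall crossing formulas in Seiberg–Witten theory*, arXiv:math/9804134.

[KM] Kronheimer, P.; Mrowka, T.: *The genus of embedded surfaces in the projective plane*, Math. Res. Lett. 1, 1994, pp. 797–808.

[LL] Li, T.-J.; Liu, A.: *General wall crossing formula*, Math. Res. Lett. 2, 1995, pp. 797–810.

[M] Morgan, J.: *The Seiberg–Witten equations and applications to the topology of smooth four-manifolds*, Princeton University Press, 1996.

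[N] Nicolaescu, L.: *Notes on Seiberg–Witten theory*, Graduate Studies in Mathematics 28, AMS, 2000.

[OO] Ohta, H.; Ono, K.: *Notes on symplectic 4-manifolds with $b_2^+=1$, II*, Internat. J. Math. 7, 1996, pp. 755–770.

[OT1] Okonek, Ch.; Teleman, A.: *Seiberg–Witten invariants for manifolds with $b_+=1$, and the universal wall crossing formula*, Internat. J. Math. 7, 1996, pp. 811–832; arXiv:alg-geom/9603003.

[OT2] Okonek, Ch.; Teleman, A.: *Cohomotopy invariants and the universal cohomotopy invariant jump formula*, arXiv:0704.2615.

[W] Witten, E.: *Monopoles and four-manifolds*, Math. Res. Lett. 1, 1994, pp. 769–796.
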